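\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fp}{\mathfrak p}
\newcommand{\bP}{\mathbf P}\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}\newcommand{\cY}{\mathcal Y}
\newcommand{\sa}{\mathsf a}\newcommand{\sv}{\mathsf v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Vol}{Vol}
\newtheorem{theorem}{Theorem}[section]
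\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Higher rank spectral projectors and Fourier restriction at singular parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known sharp $L^2\to L^p$ bounds for joint spectral projectors on compact locally symmetric spaces require a regular spectral parameter. For complex groups we remove this hypothesis entirely. Our bound holds for every parameter and every $p$, with no logarithmic loss. It is sharp for all $p$ in types $A$, $D$, $E$, and up to the critical exponent in the other types. For an arbitrary simple group, we extend the critical estimate of Harris, Hou and Huang to singular directions and strengthen it to a Lorentz space. We also find the Stein--Tomas exponent of every adjoint orbit in types $A$, $D$, $E$, and bound the spherical functions of every real simple group uniformly across the walls in both variables.
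\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral projector}
On a closed Riemannian manifold of dimension $n$, Sogge \cite{Sog88} showed that the projector onto frequencies in $[t,t+1]$ has $L^2\to L^p$ norm $O(t^{\delta(n,p)})$, where
\[
\delta(n,p)=\max\Big\{\tfrac{n-1}2\big(\tfrac12-\tfrac1p\big),\ \tfrac{n-1}2-\tfrac np\Big\}.
\]
In higher rank one can localize all invariant differential operators at once. Let $G$ be a connected noncompact simple Lie group with finite center, and let $S=G/K$ be its symmetric space, of dimension $n$ and rank $r$. Let $X=\Gamma\backslash S$ be a compact quotient. For $\lambda\in\fa$ and $Q\ge1$, let $\bP^Q_\lambda$ be the orthogonal projector onto the span of the joint eigenfunctions that have a spectral parameter $\mu$ with $\|\Re\mu-\lambda\|\le Q$.

Following Sarnak's sup-norm bound \cite{Sar04}, Marshall \cite{Mar16} proved that $\|\bP^Q_{t\lambda}\|_{2\to p}\lesssim t^{r\delta(n/r,p)}$, up to a factor $(\log t)^{1/2}$ at
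\[
p_c=\frac{2(n+r)}{n-r}.
\]
Harris, Hou and Huang \cite{HHH26} removed the logarithm. Both results require $\lambda$ to stay in a compact set of regular elements, and the problem of dropping this condition is raised in \cite[\S1.1]{Mar16}.

Our first theorem holds for every $G$ and allows singular directions.

\begin{theorem}\label{thm:real}
Let $B^*\subset\fa\setminus\{0\}$ be a compact set on which $\Phi=\{\alpha\in\Delta:\ip\alpha\lambda=0\}$ does not depend on $\lambda$. Put $d=\sum_{\alpha\in\Delta^+\setminus\Phi}m_\alpha$. For $\lambda\in B^*$ and $t\ge1$,
\[
\|\bP^Q_{t\lambda}\|_{L^2(X)\to L^{p_c,2}(X)}\lesssim_{B^*,Q}t^{\frac d2(\frac12-\frac1{p_c})}.
\]
If $2\le p\le p_c$ and $Q$ is a sufficiently large constant, then $\|\bP^Q_{t\lambda}\|_{2\to p}\asymp t^{\frac d2(\frac12-\frac1p)}$.
\end{theorem}

When $\Phi=\emptyset$ the exponent at $p_c$ is $r/p_c$. This case gives \cite[Theorem 1.1]{HHH26} with the Lorentz improvement anticipated there. In singular directions the exponent is strictly smaller.

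For complex groups we treat all $\lambda$ and all $p$. The answer depends on the distances from $\lambda$ to the individual walls. Write
\[
\lambda_\alpha=|\ip\alpha\lambda|,\qquad\beta(\lambda)=\prod_{\alpha\in\Delta^+}(1+\lambda_\alpha)^{m_\alpha}.
\]
A \emph{box} $R$ is a basis $\alpha_1,\dots,\alpha_r$ of $\fa$ consisting of roots, together with numbers $T_1\ge\dots\ge T_r\ge1$. It stands for the set $\{H:T_i|\alpha_i(H)|\le1\text{ for all }i\}$. For a root $\alpha$, put
\begin{align*}
T_\alpha&=T_i\quad\text{for the least $i$ with }\alpha\in\operatorname{span}(\alpha_1,\dots,\alpha_i),\\
T^*_\alpha&=T_i\quad\text{for the least $i$ with }\ip\alpha{\alpha_i}\ne0.
\end{align*}
Define
\begin{gather*}
\sa(\lambda,R)=\beta(\lambda)\prod_{\alpha\in\Delta^+}\Big(1+\frac{\lambda_\alpha}{T_\alpha}\Big)^{-m_\alpha/2},\qquad
\sv(\lambda,R)=\frac1{T_1\cdots T_r}\prod_{\alpha\in\Delta^+}\big(T_\alpha(\lambda_\alpha+T_\alpha^*)\big)^{-m_\alpha/2},\\
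\cK_p(\lambda)=\sup_R\ \sa(\lambda,R)\,\sv(\lambda,R)^{2/p}.
\end{gather*}
Here $\sa$ and $\sv$ are the squared height and the volume of an $L^2$-normalized wave packet attached to $R$. We call $\Delta$ \emph{simply laced} if all its roots have the same length.

\begin{theorem}\label{thm:complex}
Let $G$ be a complex simple group. For all $\lambda\in\fa$ and $2\le p\le\infty$,
\[
\|\bP^Q_\lambda\|_{2\to p}^2\lesssim_Q\cK_p(\lambda).
\]
If $\Delta$ is simply laced, or if $p\le p_c$, the reverse inequality holds once $Q$ is a sufficiently large constant. For $p\le p_c$ one has $\cK_p(\lambda)\asymp\beta(\lambda)^{\frac12-\frac1p}$.
\end{theorem}

In particular, this bounds the $L^p$ norm of every joint eigenfunction, tempered or not. Up to constants, $\cK_p(\lambda)$ is the value of a finite optimization problem; see \eqref{eq:layers}. For example, let $G=\mathrm{SL}(3,\mathbb C)$, let $\lambda$ be dominant, and let $t\ge b$ be the values of $1+\lambda_\alpha$ on the two simple roots. Then
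\begin{equation}\label{eq:sl3}
\|\bP^Q_\lambda\|_{2\to p}\asymp b^{\max\{\frac32-\frac3p,\,3-\frac8p\}}\,(t/b)^{\max\{1-\frac2p,\,2-\frac8p\}}.
\end{equation}
Thus a second critical exponent, $p=6$, appears beside $p_c=10/3$.

\begin{rmk}
One would like to prove $\|\bP^Q_\lambda\|^2_{2\to p}\asymp\cK_p(\lambda)$ for every real group with $\Delta$ simply laced. Proposition \ref{prop:knapp} supplies the wave packets for the lower bound in this generality. For non-complex groups, however, our upper bound is limited to Theorem \ref{thm:real}. It does not give sharp results for parameters at intermediate distances from the walls, or for singular directions with $p_c<p<\infty$. For complex groups of types $B$, $C$, $F$, $G$, we do not know whether Theorem \ref{thm:complex} is always sharp when $p>p_c$.
\end{rmk}

Theorem \ref{thm:real} rests on a pointwise estimate. Let $\varphi_\lambda$ be the spherical function of $S$, and let $J_\lambda(Y)=\int_Ke^{i\ip\lambda{\Ad(k)Y}}dk$ be its analogue on $\fp$. Put
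\[
\Theta(\lambda,H)=\sum_{w\in W}\prod_{\alpha\in\Delta^+}\big(1+|\alpha(H)|\,|\ip\alpha{w\lambda}|\big)^{-m_\alpha/2}.
\]

\begin{theorem}\label{thm:pointwise}
For every $G$ and all $\lambda,H\in\fa$, we have $|J_\lambda(H)|\lesssim\Theta(\lambda,H)$. For $H$ in a compact set and all $\lambda\in\fa$, we have $|\varphi_\lambda(e^H)|\lesssim\Theta(\lambda,H)$.
\end{theorem}

This was known for equisingular $H$ \cite{DKV83}, for regular directions of $\lambda$ \cite{Cle87,Mar16}, for $\mathrm{SL}(3,\mathbb R)$ \cite{Li25}, and for complex groups \cite{BMMP26,LZ26}. Its analogue in compact type is conjectured in \cite{Zha26}. We prove it through the Dunkl kernel, which was bounded for regular parameters by Langen \cite{Lan26}. Bounds for that kernel across the spectral walls, weighted by the square root of the Plancherel density, appear in \cite[\S3]{CLWW26}. A weighted bound of this kind, \eqref{eq:weak} below, is all that Theorem \ref{thm:real} needs.

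The difficulty at singular parameters is the following. Cutting a kernel near a wall of $\fa$ spreads its spectrum along a root, and the multiplier becomes large wherever this spectrum meets a wall. In Theorem \ref{thm:real}, one smooth cutoff at frequency $t$ prevents this. We then apply Bourgain's summation argument \cite{Bou85}, as Bak and Seeger did \cite{BS11}.

Theorem \ref{thm:complex} involves up to $r$ different scales. There we build a partition of unity whose members vanish to high order on all walls, and whose spectra, translated by any point of $W\lambda$, avoid all walls. The pieces are almost disjoint in both space and frequency, so Stein's interpolation theorem \cite{Ste56} sums them without loss.

\subsection{Fourier restriction}
For $0\ne\Lambda\in\fa$, the extension operator of the orbit $\Ad(K)\Lambda$ is
\[
\cE_\Lambda g(Y)=\int_Kg(k)e^{i\ip{\Ad(k)\Lambda}Y}dk,\qquad Y\in\fp.
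\]
For regular $\Lambda$ it maps $L^2$ to $L^p$ when $p>p_c$ by \cite{Moc91}, and when $p=p_c$ by \cite{HHH26}. Some singular orbits are modelled on special quadratic surfaces, such as $x\mapsto(x,(x_ix_j))$, which Mockenhaupt studied in \cite{Moc96}.

A \emph{Levi subsystem} is the intersection of $\Delta$ with a subspace. For a set $\Psi$ of roots, write $|\Psi|=\frac12\sum_{\alpha\in\Psi\cap\Delta^+}m_\alpha$. When $G$ is complex, this is the number of positive roots in $\Psi$. For Levi subsystems $\Phi$ and $\Psi$, put
\[
a(\Phi,\Psi)=|\Delta\setminus(\Phi\cup\Psi)|,\qquad
v(\Phi,\Psi)=r-\rank\Psi+|\Delta\setminus\Psi|+|\Phi\cap\Psi^\perp|.
\]

\begin{theorem}\label{thm:restriction}
Let $\Phi$ be the set of roots orthogonal to $\Lambda$, and let
\[
p(\Lambda)=2\max_{\Psi\ne\Delta}\frac{v(\Phi,\Psi)}{a(\Phi,\Psi)},
\]
where $\Psi$ runs over the proper Levi subsystems.
\begin{enumerate}
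\item If $\Lambda$ is regular, then $\cE_\Lambda$ maps $L^2(K)$ to $L^{p_c,2}(\fp)$.
\item If $G$ is complex, then $\cE_\Lambda$ maps $L^2(K)$ to $L^p(\fp)$ for all $p\ge p(\Lambda)$.
\item If $\Delta$ is simply laced, then $\cE_\Lambda$ does not map $L^2(K)$ to $L^p(\fp)$ for $2\le p<p(\Lambda)$.
\end{enumerate}
\end{theorem}

This determines the $L^2$ restriction range, including the endpoint, for every adjoint orbit of a compact simple group of type $A$, $D$ or $E$. The usual Knapp example corresponds to $\Psi=\emptyset$, and it need not give the threshold. For $\Lambda=\operatorname{diag}(1,0,\dots,0,-1)$ in $\mathfrak{sl}(N,\mathbb C)$ with $N\ge5$, the subsystem $\{\pm(e_1-e_N)\}$ imposes the stronger condition $p\ge N$.

\section{Notation}

\subsection{Lie groups and algebras}
Let $\fg=\fk+\fp$ be the Cartan decomposition and let $\fa\subset\fp$ be maximal abelian. We identify $\fa$ with its dual by the Killing form $\ip\cdot\cdot$. The restricted roots $\Delta$ have multiplicities $m_\alpha$, Weyl group $W$ and half sum $\rho$. Let $\fk_\alpha$ and $\fp_\alpha$ be the intersections of $\fg_\alpha+\fg_{-\alpha}$ with $\fk$ and $\fp$. Let $M$ be the centralizer of $\fa$ in $K$, and define $A(g)\in\fa$ by $g\in Ne^{A(g)}K$. Unless stated otherwise, products over roots run over $\Delta^+$. Throughout, $\theta=2/p$.

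Put $\omega(H)=\prod|\alpha(H)|^{m_\alpha}$. On bounded sets, the radial part of the measure on $S$ is comparable to $\omega(H)\,dH$. Since $\fg$ is simple, the set $\{\omega\le1\}$ has finite measure \cite[Proposition 6.1]{Cle87}. By homogeneity,
\begin{equation}\label{eq:clerc}
\Vol\{H\in\fa:\omega(H)\le c\}\lesssim c^{s},\qquad s=\frac r{n-r}.
\end{equation}
Note that $2/p_c=1/(1+2s)$.

\subsection{Spherical functions}
Recall that $\varphi_\nu(g)=\int_Ke^{\ip{i\nu+\rho}{A(kg)}}dk$. For $\nu\in\fa$ and compactly supported $f,g$ on $S$, put
\[
\sigma_\nu(f,g)=\iint\varphi_\nu(y^{-1}x)f(y)\overline{g(x)}\,dy\,dx,\qquad\sigma_\nu(f)=\sigma_\nu(f,f).
\]
By \cite[Chapter IV, Lemma 4.4]{Hel84},
\begin{equation}\label{eq:sigma}
\sigma_\nu(f)=\int_K\Big|\int_Sf(x)e^{\ip{-i\nu+\rho}{A(kx)}}dx\Big|^2dk.
\end{equation}
So $\sigma_\nu$ is a nonnegative $G$-invariant Hermitian form.

\subsection{Harish-Chandra transform}
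For bi-$K$-invariant $\kappa$, put $\widehat\kappa(\nu)=\int\kappa\varphi_{-\nu}$ and $f*\kappa(x)=\int\kappa(y^{-1}x)f(y)\,dy$. We use the following facts from \cite{Hel84,Hel94}. First,
\[
\sigma_\nu(f*\kappa,g)=\widehat\kappa(\nu)\sigma_\nu(f,g),\qquad
\|f*\kappa\|_2^2=\int_\fa|\widehat\kappa(\nu)|^2\sigma_\nu(f)\,d\mathfrak m(\nu),\qquad
\|\kappa\|_2^2=\int_\fa|\widehat\kappa|^2d\mathfrak m.
\]
The Plancherel measure $\mathfrak m$ has density $O(\beta(\nu))$, and it gives the unit ball about $\nu$ mass $\asymp\beta(\nu)$. A $W$-invariant Paley--Wiener function of exponential type $c$ is the transform of the smooth kernel $\kappa=\int\widehat\kappa(\nu)\varphi_\nu\,d\mathfrak m(\nu)$, which is supported in the ball of radius $c$.

\subsection{Maass forms}
The space $L^2(X)$ has an orthonormal basis of joint eigenfunctions. Their spectral parameters $\mu\in\fa_{\mathbb C}$ are defined up to $W$ and satisfy $\|\Im\mu\|\le\|\rho\|$. Convolution with a compactly supported $\kappa$ multiplies such an eigenfunction by $\widehat\kappa(\mu)$.

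\section{Spherical function estimates}

Let $\Sigma\subset\fa$ be a reduced root system, not necessarily spanning, with reflection group $W$ and invariant multiplicities $k_\alpha\ge0$. Define $\omega$, $\beta$ and $\Theta$ for $\Sigma$ by taking $m_\alpha=2k_\alpha$. The Dunkl operators are
\[
\cD_\xi u=\partial_\xi u+\sum_{\alpha\in\Sigma^+}k_\alpha\alpha(\xi)\frac{u-u\circ s_\alpha}{\alpha}.
\]
Let $E(x,y)$ be the Dunkl kernel, and put $e_\lambda=E(i\lambda,\cdot)$. The following facts are in \cite{Ros03}.
\begin{itemize}
\item[(D1)] We have $\cD_\xi e_\lambda=i\ip\lambda\xi e_\lambda$, $e_\lambda\circ w=e_{w^{-1}\lambda}$, and $E(zx,y)=E(x,zy)$ for $z\in\mathbb C$. In directions orthogonal to $\Sigma$, the kernel is an ordinary exponential.
\item[(D2)] The transform $\cF u(\nu)=c\int u\,\overline{e_\nu}\,\omega$ is unitary on $L^2(\omega)$ and preserves Schwartz functions. Its inverse has kernel $c\,e_\nu$, and $\cF\cD_\xi u=i\ip\nu\xi\cF u$.
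\item[(D3)] For complex $y$ and $z$,
\[
\int E(x,y)E(x,z)e^{-\|x\|^2/2}\omega(x)\,dx=c'e^{(\ip yy+\ip zz)/2}E(y,z).
\]
\item[(D4)] For real $x$, the function $E(x,\cdot)$ is the Laplace transform of a probability measure.
\end{itemize}

\begin{theorem}\label{thm:dunkl}
For all $\lambda,x\in\fa$, we have $|e_\lambda(x)|\lesssim\Theta(\lambda,x)$.
\end{theorem}

We begin with an $L^2$ bound. It is equivalent to the diagonal heat kernel estimate of \cite{ADH19}, and we include a short proof.

\begin{lemma}\label{lem:L2}
We have $\int|e_\lambda(x)|^2e^{-\|x\|^2/2}\omega(x)\,dx\lesssim\beta(\lambda)^{-1}$.
\end{lemma}

\begin{proof}
Let $h(x)=e^{-(\|\lambda\|^2+\|x\|^2)/2}E(\lambda,x)$. By (D3), the integral in question equals $c'h(\lambda)$, and $\int h\omega=c'$. By (D4), $E(\lambda,\cdot)$ is positive and log-convex. Hence
\[
h(\lambda)\le e^{\|y\|^2/2}\big(h(\lambda+y)h(\lambda-y)\big)^{1/2}\lesssim h(\lambda+y)+h(\lambda-y)\qquad(\|y\|\le1).
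\]
Removing thin slabs from the unit ball leaves a set of $y$ of measure $\gtrsim1$ on which both $\omega(\lambda\pm y)\gtrsim\beta(\lambda)$. Integrating over this set gives $h(\lambda)\beta(\lambda)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dunkl}]
We induct on the rank of $\Sigma$, the case of rank zero being trivial. By (D1) we may assume that $\Sigma$ spans $\fa$ and that $\|x\|=1$. By compactness it suffices to work near one unit vector $x_0$.

The system $\Psi=\Sigma\cap x_0^\perp$ has smaller rank, and we mark the objects attached to it by a superscript. Let $U$ be a ball about $x_0$ whose closure meets no hyperplane $\gamma^\perp$ with $\gamma\in\Sigma\setminus\Psi$. This ball is $W^\Psi$-invariant. For $\phi\in C_c^\infty(U)$, (D1) gives
\begin{multline*}
(\cD^\Psi_\xi-i\ip\lambda\xi)(\phi e_\lambda)=(\partial_\xi\phi)e_\lambda
+\sum_{\alpha\in\Psi^+}k_\alpha\alpha(\xi)\frac{\phi-\phi\circ s_\alpha}\alpha\,e_{s_\alpha\lambda}\\
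-\sum_{\gamma\in\Sigma^+\setminus\Psi}k_\gamma\gamma(\xi)\frac\phi\gamma\,(e_\lambda-e_{s_\gamma\lambda}).
\end{multline*}
(First order systems of this kind are used in \cite{RdJ02,Lan26}.) The right side is a finite sum of terms $\phi'e_{w\lambda}$, where $\phi'\in C_c^\infty(U)$ does not depend on $\lambda$.

Apply $\cF^\Psi$, let $\xi$ run over an orthonormal basis, and iterate $N$ times. We get
\[
(1+\dist(\nu,W\lambda))^N|\cF^\Psi(\phi e_\lambda)(\nu)|\lesssim\sum_{\phi',w}|\cF^\Psi(\phi'e_{w\lambda})(\nu)|,
\]
where $\phi'$ runs over a finite set independent of $\lambda$. Since $\omega^\Psi\asymp\omega$ on $U$, (D2) and Lemma \ref{lem:L2} show that the right side has $L^2(\omega^\Psi)$ norm $O(\beta(\lambda)^{-1/2})$.

Take $\phi=1$ near $x_0$. For $x$ near $x_0$, the inversion formula, Cauchy--Schwarz and the induction hypothesis give
\[
|e_\lambda(x)|^2\lesssim\beta(\lambda)^{-1}\int_\fa\frac{\Theta^\Psi(\nu,x)^2\,\beta^\Psi(\nu)}{(1+\dist(\nu,W\lambda))^{2N}}\,d\nu .
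\]
Moving $\nu$ by $\eta$ changes the numerator by a factor of at most $C(1+\|\eta\|)^C$. So for large $N$,
\[
|e_\lambda(x)|\lesssim\sum_{w\in W}\Theta^\Psi(w\lambda,x)\prod_{\gamma\in\Sigma^+\setminus\Psi}(1+|\ip\gamma{w\lambda}|)^{-k_\gamma}.
\]
The last product is $W^\Psi$-invariant as a function of $w\lambda$, and $|\gamma(x)|\asymp1$ for each $\gamma$ in it. Hence the sum is $O(\Theta(\lambda,x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Take $\Sigma$ to be the indivisible roots of $\Delta$, with $k_\alpha=\frac12(m_\alpha+m_{2\alpha})$. Then $J_\lambda=|W|^{-1}\sum_we_{w\lambda}$ on $\fa$ \cite{dJ06}, which proves the first bound.

By Duistermaat's theorem \cite{Dui84} (see also \cite[\S3]{HHH26}), there is a smooth function $c$ on $\fp\times K$, independent of $\lambda$, such that
\[
\varphi_\lambda(e^Y)=\int_Ke^{i\ip{\Ad(k)^{-1}\lambda}Y}c(Y,k)\,dk.
\]
Cut $c$ off outside a large ball and write $c(Y,k)=\int_\fp\widehat c(\eta,k)e^{i\ip\eta Y}d\eta$. The left side is $K$-invariant in $Y$, so averaging over $K$ gives
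\[
\varphi_\lambda(e^H)=\int_K\int_\fp\widehat c(\eta,k)\,J_{\Ad(k)^{-1}\lambda+\eta}(H)\,d\eta\,dk.
\]
The map sending an element of $\fp$ to its conjugate in the closed positive chamber is $1$-Lipschitz. So $\Ad(k)^{-1}\lambda+\eta$ is conjugate to a point of $\fa$ within $\|\eta\|$ of $\lambda$. For bounded $H$, the Bessel function in the integrand is therefore $O((1+\|\eta\|)^C\Theta(\lambda,H))$. Since $\widehat c$ decays rapidly, the theorem follows.
\end{proof}

In particular, for bounded $H$ and all $\nu\in\fa$,
\begin{equation}\label{eq:weak}
|\varphi_\nu(e^H)|+|J_\nu(H)|\lesssim\beta(\nu)^{-1/2}\omega(H)^{-1/2}.
\end{equation}

\section{Symbol estimates}

This section is used only for complex groups, where $\Delta$ is reduced and $m_\alpha=2$. Fix a regular $\lambda$. No constant below depends on it. Put
\[
\pi(H)=\prod\alpha(H),\qquad\cA_\lambda(H)=\pi(\lambda)^{-1}\sum_{w\in W}\sgn(w)e^{i\ip{w\lambda}H}.
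\]

Given a box $R$, let $V_i=\operatorname{span}(\alpha_1,\dots,\alpha_i)$, and let $\be_1,\dots,\be_r$ be the Gram--Schmidt basis of the $\alpha_i$. Put $\|H\|_R=\max_iT_i|\alpha_i(H)|$. Let $B_i$ be the ellipsoid with semi-axis $\min(T_l,T_i)$ along $\be_l$, so that $B_1\supset\dots\supset B_r$. For $\xi\in B_1$ and $\alpha\in\Delta$,
\begin{equation}\label{eq:box}
T_\alpha|\alpha(H)|\lesssim\|H\|_R,\qquad|\ip\xi H|\lesssim\|H\|_R,\qquad|\ip\alpha\xi|\lesssim T^*_\alpha.
\end{equation}

The first lemma is a frequency-localized form of the alternant bound of \cite{BMMP26,LZ26}. As in \cite{LZ26}, the proof descends through Levi subsystems.

\begin{lemma}\label{lem:split}
There is an integer $L=L(\Delta)$ with the following property. For each box $R$ we can write $\cA_\lambda=\sum_{\lambda'\in W\lambda}\cA_{\lambda',R}$, where $\cA_{\lambda',R}$ is a linear combination of exponentials with frequencies in $W\lambda\cap(\lambda'+CB_1)$, and
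\[
|\cA_{\lambda',R}(H)|\lesssim(1+\|H\|_R)^L\prod(T_\alpha+\lambda'_\alpha)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_i^+=\Delta^+\cap V_i$, and let $W_i$ be the group generated by its reflections. This group preserves $B_i$. Put
\[
\pi_i=\prod_{\Delta_i^+}\alpha,\qquad F_i=\pi_i^{-1}\sum_{w\in W_i}\sgn(w)F\circ w,\qquad p_i(\nu)=\prod_{\Delta_i^+}(T_\alpha+\nu_\alpha)^{-1},
\]
where $F$ is a smooth function on $\fa$. Let $[F]_{i,l}(\nu)$ be the supremum over $\nu+lB_i$ of the derivatives of $F$ of order at most $l$, taken along vectors of $B_i$. We claim that for each $i$ and $l$ there is an $l'$ with
\begin{equation}\label{eq:claim}
[F_i]_{i,l}(\nu)\lesssim\sum_{w\in W_i}p_i(w\nu)\,[F]_{1,l'}(w\nu).
\end{equation}
This is trivial for $i=0$, with $B_0=B_1$.

For the inductive step, suppose that a smooth function $h$ vanishes on $\alpha^\perp$, where $\alpha\in\Delta_i^+$. Then
\[
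[h/\alpha]_{i,l}(\nu)\lesssim(T_i+\nu_\alpha)^{-1}[h]_{i,l''}(\nu)
\]
for some $l''$. If $\nu_\alpha\ge ClT_i$ this follows from the Leibniz rule. Otherwise it follows from the fundamental theorem of calculus along $\alpha$.

Apply this successively, for all $\alpha\in\Delta_i^+$, to
\[
\pi_iF_i=|W_{i-1}|^{-1}\sum_{w\in W_i}\sgn(w)\,(\pi_{i-1}F_{i-1})\circ w.
\]
Since $B_i\subset B_{i-1}$, we have $[\pi_{i-1}F_{i-1}]_{i,l}(\nu)\lesssim\prod_{\Delta^+_{i-1}}(T_i+\nu_\alpha)\,[F_{i-1}]_{i-1,l}(\nu)$. The product $\prod_{\Delta_i^+}(T_i+\nu_\alpha)$ is $W_i$-invariant. Hence, for some $l''$,
\[
[F_i]_{i,l}(\nu)\lesssim\sum_{w\in W_i}[F_{i-1}]_{i-1,l''}(w\nu)\prod_{\alpha\in\Delta_i^+\setminus\Delta^+_{i-1}}(T_i+(w\nu)_\alpha)^{-1}.
\]
The last product is $(p_i/p_{i-1})(w\nu)$, and $p_i/p_{i-1}$ is $W_{i-1}$-invariant. This proves \eqref{eq:claim}.

Let $L$ be the value of $l'$ for $i=r$ and $l=0$. Choose a partition of unity $\sum\zeta=1$ on $\fa$ by translates of a bump function adapted to $B_1$. Taking $F(\nu)=\zeta(\nu)e^{i\ip\nu H}$, we get
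\[
F_r(\lambda)=\pi(\lambda)^{-1}\sum_w\sgn(w)\zeta(w\lambda)e^{i\ip{w\lambda}H}.
\]
These functions of $H$ add up to $\cA_\lambda$, and only $O(1)$ of them are nonzero. By \eqref{eq:box} and \eqref{eq:claim}, each is $O(p_r(\lambda')(1+\|H\|_R)^L)$, where $\lambda'$ maximizes $p_r$ on $W\lambda\cap(\supp\zeta+LB_1)$. Group them according to $\lambda'$.
\end{proof}

We now construct the partition of unity.

\begin{proposition}\label{prop:partition}
There is a countable family of Schwartz functions $\chi_u$ on $\fa$, each equipped with a box $R=R(u)$, a function $E_u\ge0$ and a number $c_u>0$, such that the following hold.
\begin{enumerate}
\item We have $\sum_u|\chi_u|\lesssim1$, and $\sum_u\chi_u=\chi$ at regular points. Here $\chi(0)=1$, and $\chi$ lies in a finite set of Schwartz functions that depends only on $\Delta$.
\item We have $(1+\|H\|_R)^L|\chi_u(H)|\lesssim E_u(H)\,|\pi(H)|\prod T_\alpha$, and $\sum_uE_u\lesssim1$.
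\item We have $\int(1+\|H\|_R)^L|\chi_u|\,dH\lesssim c_u(T_1\cdots T_r)^{-1}$, and $\sum_uc_u1_{\supp\widehat\chi_u}\lesssim1$.
\item For $\lambda'\in W\lambda$, $\eta\in\supp\widehat\chi_u$ and $\gamma\in\Delta$, we have $|\ip\gamma{\lambda'+\eta}|\gtrsim\lambda'_\gamma+T^*_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_0=\#\Delta^+$ and $N=L+N_0+r+2$. Divide $[1,2]$ into $3N_0|W|+1$ equal intervals. For each such interval $I$, fix $\phi_I\in C_c^\infty(I)$ with $\int\phi_I=1$ and $\int\tau^l\phi_I(\tau)\,d\tau=0$ for $1\le l<N$.

Given $\alpha\in\Delta^+$ and $y\ge1$, consider the functions $\tau\mapsto\ip\gamma{\lambda'+y\tau\alpha}$, where $\lambda'\in W\lambda$ and $\gamma\in\Delta^+$ is not orthogonal to $\alpha$. They have at most $N_0|W|$ zeros in total. So some interval $I=I(\alpha,y)$ is separated from all these zeros by at least its own length. Consequently, for these $\gamma$ and $\lambda'$,
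\begin{equation}\label{eq:avoid}
|\ip\gamma{\lambda'+y\tau\alpha}|\ge c_0(\lambda'_\gamma+y)\qquad(\tau\in I),
\end{equation}
where $c_0>0$ depends only on $\Delta$. Put $g_{\alpha,y}(x)=\int\phi_I(\tau)e^{iy\tau x}d\tau$. Then $g_{\alpha,y}(x)=1+O(|yx|^N)$ and $g_{\alpha,y}(x)=O(|yx|^{-N})$.

Number the positive roots by $0\le\iota(\alpha)<N_0$, and let $D$ be a large constant depending only on $\Delta$. Our indices are the tuples $u=(u_\alpha)$ with $u_\alpha=D^{\iota(\alpha)+N_0l_\alpha}$ for integers $l_\alpha\ge0$. Thus different roots use different powers of $D$. Define
\[
\chi_u(H)=\prod\big(g_{\alpha,u_\alpha}-g_{\alpha,D^{N_0}u_\alpha}\big)(\alpha(H)),\qquad
E_u(H)=\prod\min\big\{u_\alpha|\alpha(H)|,\ (u_\alpha|\alpha(H)|)^{-1}\big\}.
\]
Then $|\chi_u|\lesssim E_u^N\le E_u$ and $\sum_uE_u\lesssim1$. The sum over $u$ telescopes to $\chi=\prod g_{\alpha,D^{\iota(\alpha)}}\circ\alpha$. This proves (1).

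Define $R(u)$ greedily: let $\alpha_i$ be the positive root outside $V_{i-1}$ with the largest $u_\alpha$, and put $T_i=u_{\alpha_i}$. Then
\begin{equation}\label{eq:greedy}
u_\alpha\le T_\alpha,\qquad\max_{\alpha\notin V_{i-1}}u_\alpha=T_i,\qquad\max_{\ip\alpha\gamma\ne0}u_\alpha=T^*_\gamma.
\end{equation}
Put $c_u=\prod u_\alpha/T_\alpha$. By \eqref{eq:box} and \eqref{eq:greedy},
\[
E_u\le|\pi(H)|\prod T_\alpha,\qquad E_u\lesssim c_u\|H\|_R^{N_0},\qquad E_u\lesssim(1+\|H\|_R)^{-1}.
\]
Distributing the $N$ factors of $E_u^N$ among these bounds gives (2) and the first part of (3).

Every $\eta\in\supp\widehat\chi_u$ has the form $\sum y_\alpha\tau_\alpha\alpha$, with $y_\alpha\in\{u_\alpha,D^{N_0}u_\alpha\}$ and $\tau_\alpha\in I(\alpha,y_\alpha)$. The $y_\alpha$ are distinct powers of $D$. Given $\gamma$, let $\alpha$ have the largest $y_\alpha$ among the roots not orthogonal to $\gamma$. The other roots contribute $O(y_\alpha/D)$ to $\ip\gamma\eta$. For large $D$, \eqref{eq:avoid} and \eqref{eq:greedy} therefore give (4).

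In the same way, a single term dominates $\eta$ modulo $V_{i-1}$, so $\dist(\eta,V_{i-1})\asymp T_i$. There are finitely many bases of roots, and the $T_i$ are powers of $D$. So a given $\eta$ is compatible with only $O(1)$ boxes $R$. For each box, $\sum_{R(u)=R}c_u$ is bounded by a product of geometric series. This completes (3).
\end{proof}

\section{Spectral projector}

\subsection{Reduction to a local estimate}
Let $\cY$ be $L^p$ or $L^{p,2}$, and let $\cY'$ be $L^{p'}$ or $L^{p',2}$ respectively. Define
\[
N_\cY(\nu)=\beta(\nu)\sup\{\sigma_\nu(f):\|f\|_{\cY'}\le1,\ f\text{ supported in the unit ball of }S\}.
\]
Since $\sigma_\nu^{1/2}$ is a $G$-invariant seminorm, using a ball of another fixed radius changes $N_\cY$ only by a bounded factor.

\begin{lemma}\label{lem:local}
Let $\lambda\in\fa$ and $\cK>0$.
\begin{enumerate}
\item If $N_\cY(\nu)\lesssim\cK(1+\|\nu-\lambda\|)^C$ for all $\nu\in\fa$, then $\|\bP_\nu^Q\|^2_{L^2\to\cY}\lesssim_Q\cK(1+\|\nu-\lambda\|)^C$ for all $\nu\in\fa$.
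\item Suppose that the conclusion of (1) holds for $\cY=L^p$ and $Q=1$. Suppose also that for each small $\epsilon$ there is an $f\ne0$, supported in a ball of radius $O(\epsilon)$, such that
\[
\beta(\lambda)\sigma_\nu(f)\gtrsim_\epsilon\cK\|f\|_{p'}^2\qquad(\|\nu-\lambda\|\le1).
\]
Then $\|\bP^Q_\lambda\|^2_{2\to p}\gtrsim\cK$ for all large $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to treat $\nu=\lambda$, since the hypothesis at $\lambda$ implies the same hypothesis at $\nu$ with $\cK(1+\|\nu-\lambda\|)^C$ in place of $\cK$. Fix a Paley--Wiener function $h$ with $h(0)=1$. Define $\kappa$ by
\[
\widehat\kappa(\mu)=1-\prod_{w\in W}\big(1-h(\epsilon(w\mu-\lambda))\big).
\]
It is supported in a ball of radius $O(\epsilon)$. On the strip $\|\Im\mu\|\le\|\rho\|$, all the factors are bounded, and $|\widehat\kappa(\mu)|\lesssim_{\epsilon,N}(1+\dist(\Re\mu,W\lambda))^{-N}$. If also $\|\Re\mu-\lambda\|\le Q$, then one factor is $O_Q(\epsilon)$. So $|\widehat\kappa(\mu)|\ge1/2$ for such $\mu$ when $\epsilon$ is small, and therefore
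\[
\|\bP^Q_\lambda f\|_{L^2(X)}\le2\|f*\kappa\|_{L^2(X)}.
\]
Lift $f$ to a function $\tilde f$ supported in a bounded fundamental domain. Then $f*\kappa$ is the periodization of $\tilde f*\kappa$, which has bounded support. Hence
\[
\|f*\kappa\|^2_{L^2(X)}\lesssim\int|\widehat\kappa(\nu)|^2\sigma_\nu(\tilde f)\,d\mathfrak m(\nu)\lesssim\|f\|_{\cY'}^2\int|\widehat\kappa(\nu)|^2N_\cY(\nu)\,d\nu\lesssim\cK\|f\|^2_{\cY'}.
\]
Duality gives (1).

For (2), translate $f$ to a point near which $S\to X$ is injective. Take $\kappa$ as above with $Q=1$ and $\epsilon$ small. Then
\[
\|f*\kappa\|^2_{L^2(X)}=\|f*\kappa\|^2_{L^2(S)}\ge\tfrac14\int_{\|\nu-\lambda\|\le1}\sigma_\nu(f)\,d\mathfrak m(\nu)\gtrsim\cK\|f\|_{p'}^2.
\]
On the other hand, let $\nu$ run over a lattice whose unit balls cover $\fa$. For any $Q$,
\[
\|f*\kappa\|_{L^2(X)}^2\lesssim\|\bP^Q_\lambda f\|_2^2+\sum_{\|\nu-\lambda\|\ge Q-1}(1+\|\nu-\lambda\|)^{-N}\|\bP^1_\nu f\|_2^2.
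\]
By hypothesis the sum is $O(Q^{-1}\cK\|f\|^2_{p'})$, so it can be absorbed when $Q$ is large.
\end{proof}

\subsection{Real interpolation}\label{sec:real}
We prove the upper bounds in Theorem \ref{thm:real}. Here $p=p_c$, so that $\theta=1/(1+2s)$. Put $b=t^d\asymp\beta(t\lambda)$.

Let $\psi_0$ be the Fourier transform of a real radial function in $C_c^\infty(\fp)$, chosen so that $\psi_0$ does not vanish on $B^*$. For $\nu\in\fa$ put
\[
\psi(\nu)=\psi_0(\nu)\sum_{w\in W}\prod_{\alpha\in\Delta^+\setminus\Phi}\ip\alpha{w\nu}^{2m_\alpha},\qquad\psi_t(\nu)=\psi(\nu/t).
\]
Then $|\psi_t|\gtrsim1$ within a distance $ct$ of $t\lambda$. Also $|\psi_t|\lesssim\min\{1,\beta^2/b^2\}$, and so
\begin{equation}\label{eq:psi}
\psi_t(\nu)^2\beta(\nu)^{-1/2}\lesssim b^{-1/2}.
\end{equation}
Let $\Pi$ be the self-adjoint operator with multiplier $\psi_t$. Its kernel is $O(t^n)$ and is supported in a ball of radius $O(1/t)$. So $\Pi$ is uniformly bounded on $L^1$ and on $L^2$.

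Fix $\nu\in\fa$ and a large constant $C_0$. For $j\in\mathbb Z$, let $\kappa_j$ be the restriction of $\varphi_\nu$ to the set where $\|H\|\le C_0$ and $2^{-j-1}<\omega(H)\le2^{-j}$. By \eqref{eq:clerc} and \eqref{eq:weak},
\begin{equation}\label{eq:pieces}
\|\kappa_j\|_\infty\lesssim\frac{2^{j/2}}{\beta(\nu)^{1/2}},\qquad
|\widehat\kappa_j(\nu')|\lesssim\frac{2^{-js}}{\beta(\nu)^{1/2}\beta(\nu')^{1/2}},\qquad
\|\kappa_j\|_2^2\lesssim\frac{2^{-js}}{\beta(\nu)}.
\end{equation}
We will use twice the inequality
\[
\sum_{j\in\mathbb Z}\min\{A2^{jx},B2^{-jy}\}\lesssim A^{y/(x+y)}B^{x/(x+y)}\qquad(x,y>0).
\]

Let $|f|\le1_F$ and $|g|\le1_{F'}$, where $F$ and $F'$ lie in the unit ball. We have $\psi_t(\nu)^2\sigma_\nu(f)=\sum_j\ip{\Pi f*\kappa_j}{\Pi f}$. By \eqref{eq:psi} and the first two bounds in \eqref{eq:pieces},
\[
\psi_t(\nu)^2\sigma_\nu(f)\lesssim\beta(\nu)^{-1/2}\sum_j\min\{2^{j/2}|F|^2,\ 2^{-js}b^{-1/2}|F|\}\lesssim\beta(\nu)^{-1/2}b^{-\theta/2}|F|^{2-\theta}.
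\]
This holds for every $\nu$. Applying \eqref{eq:psi} again gives $\sup_{\nu'}\psi_t(\nu')^4\sigma_{\nu'}(f)\lesssim b^{-(1+\theta)/2}|F|^{2-\theta}$. The Plancherel formula and the third bound in \eqref{eq:pieces} now yield
\[
\|\Pi^2f*\kappa_j\|_2^2\lesssim\beta(\nu)^{-1}2^{-js}b^{-(1+\theta)/2}|F|^{2-\theta}.
\]
Since $\psi_t(\nu)^4\sigma_\nu(f,g)=\sum_j\ip{\Pi^2f*\kappa_j}{\Pi^2g}$, we obtain
\[
\psi_t(\nu)^4|\sigma_\nu(f,g)|\lesssim\beta(\nu)^{-1/2}\sum_j\min\big\{2^{j/2}|F||F'|,\ 2^{-js/2}b^{-(1+\theta)/4}|F|^{1-\theta/2}|F'|^{1/2}\big\}.
\]
In this sum the second entry receives the weight $\eta=1/(1+s)$, which satisfies $\eta(1+\theta)=2\theta$. With $\epsilon=\theta(1-\eta)/2>0$, the result is
\begin{equation}\label{eq:offdiag}
\psi_t(\nu)^4|\sigma_\nu(f,g)|\lesssim\beta(\nu)^{-1/2}b^{-\theta/2}|F|^{1/p'+\epsilon}|F'|^{1/p'-\epsilon}.
\end{equation}
Both exponents are positive. By Hermitian symmetry, $F$ and $F'$ may be interchanged.

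We finish with an atomic decomposition, as in \cite{KT98}. Let $f\in L^{p',2}$ be supported in the unit ball, with decreasing rearrangement $f^*$. Split it along the sets $F_l=\{f^*(2^{l+1})<|f|\le f^*(2^l)\}$, which have measure at most $2^{l+1}$. The numbers $a_l=2^{l/p'}f^*(2^l)$ satisfy $\sum a_l^2\asymp\|f\|^2_{L^{p',2}}$. So \eqref{eq:offdiag} gives
\[
\psi_t(\nu)^4\sigma_\nu(f)\lesssim\beta(\nu)^{-1/2}b^{-\theta/2}\sum_{l,l'}2^{-\epsilon|l-l'|}a_la_{l'}\lesssim\beta(\nu)^{-1/2}b^{-\theta/2}\|f\|^2_{L^{p',2}}.
\]
Thus $N_{L^{p,2}}(\nu)\lesssim\beta(\nu)^{1/2}b^{-\theta/2}$ when $\|\nu-t\lambda\|\le ct$. For the other $\nu$ we use the trivial bound $N_{L^{p,2}}(\nu)\lesssim\beta(\nu)$. Altogether,
\begin{equation}\label{eq:realN}
N_{L^{p_c,2}}(\nu)\lesssim t^{d(\frac12-\frac1{p_c})}(1+\|\nu-t\lambda\|)^C.
\end{equation}
Lemma \ref{lem:local}(1) gives the Lorentz estimate. Interpolation with $L^2$ gives the upper bounds for $2\le p\le p_c$, again with polynomial growth in $\|\nu-t\lambda\|$.

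\subsection{Holomorphic family of operators}\label{sec:complex}
Let $G$ be complex. We prove that
\begin{equation}\label{eq:complexN}
N_{L^p}(\lambda)\lesssim\cK_p(\lambda)\qquad(\lambda\in\fa,\ 2\le p\le\infty).
\end{equation}
The definition of $\cK_p$ shows that it is $W$-invariant and that $\cK_p(\nu)\lesssim\cK_p(\lambda)(1+\|\nu-\lambda\|)^C$. So \eqref{eq:complexN} and Lemma \ref{lem:local}(1) give the upper bound in Theorem \ref{thm:complex}. By continuity of $\sigma_\lambda(f)$ in $\lambda$, we may assume that $\lambda$ is regular.

By \cite[Chapter IV, Theorem 5.7]{Hel84}, $\varphi_\lambda(e^H)=c\,\cA_\lambda(H)/\prod\sinh\alpha(H)$. For a Schwartz function $h$ on $\fa$, define a bi-$K$-invariant kernel by
\[
\kappa[h](e^H)=\frac{\sum_w\sgn(w)h(wH)}{\prod\sinh\alpha(H)}.
\]
The radial measure is $\prod\sinh^2\alpha(H)\,dH$. So $\kappa[h]\in L^2(S)$, and its transform is a constant multiple of $\pi(\nu)^{-1}\sum_w\sgn(w)\widehat h(w\nu)$, where $\widehat h$ is the Euclidean Fourier transform. Convolution with $\kappa[h]$ therefore satisfies
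\begin{equation}\label{eq:endpoints}
\|\cdot\|_{1\to\infty}\lesssim\|h/\pi\|_\infty,\qquad\|\cdot\|_{2\to2}\lesssim\|\widehat h/\pi\|_\infty.
\end{equation}

For $u$ as in Proposition \ref{prop:partition} and $\lambda'\in W\lambda$, put
\[
h_{u,\lambda'}=\beta(\lambda)\,\chi_u\,\cA_{\lambda',R(u)}.
\]
Abbreviate $\sa=\sa(\lambda',R(u))$ and $\sv=\sv(\lambda',R(u))$. Lemma \ref{lem:split} gives
\[
|h_{u,\lambda'}|\lesssim\sa\,(1+\|H\|_R)^L|\chi_u|\prod T_\alpha^{-1}.
\]
By Proposition \ref{prop:partition}(2), it follows that
\begin{equation}\label{eq:kernel}
|h_{u,\lambda'}/\pi|\lesssim\sa\,E_u.
\end{equation}

By part (3) of the proposition, $|\widehat h_{u,\lambda'}|\lesssim\sa\,c_u(T_1\cdots T_r)^{-1}\prod T_\alpha^{-1}$. Any $\nu\in\supp\widehat h_{u,\lambda'}$ has the form $\lambda''+\eta$, with $\lambda''\in W\lambda\cap(\lambda'+CB_1)$ and $\eta\in\supp\widehat\chi_u$. Part (4) and \eqref{eq:box} give
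\[
|\pi(\nu)|\gtrsim\prod(\lambda''_\alpha+T^*_\alpha)\asymp\prod(\lambda'_\alpha+T^*_\alpha).
\]
Therefore
\begin{equation}\label{eq:mult}
|\widehat h_{u,\lambda'}/\pi|\lesssim\sa\,\sv\,c_u\,1_{W\lambda+\supp\widehat\chi_u}.
\end{equation}

For a finite set $\mathcal U$ of indices and $0\le\Re z\le1$, put
\[
h^z=\sum_{u\in\mathcal U}\sum_{\lambda'\in W\lambda}\sv^{\,\theta-z}h_{u,\lambda'}.
\]
Recall that $\sa\sv^\theta\le\cK_p(\lambda)$. On $\Re z=0$, \eqref{eq:kernel} and the bound $\sum E_u\lesssim1$ give $\|h^z/\pi\|_\infty\lesssim\cK_p(\lambda)$. On $\Re z=1$, \eqref{eq:mult} and Proposition \ref{prop:partition}(3) give $\|\widehat{h^z}/\pi\|_\infty\lesssim\cK_p(\lambda)$. By \eqref{eq:endpoints} and Stein's theorem, convolution with $\kappa[h^\theta]$ has $L^{p'}\to L^p$ norm $O(\cK_p(\lambda))$, uniformly in $\mathcal U$.

Now $\kappa[h^\theta]$ is a constant multiple of $\beta(\lambda)\varphi_\lambda\sum_{u\in\mathcal U}\sum_w\chi_u\circ w$. Let $\mathcal U$ exhaust all indices. By Proposition \ref{prop:partition}(1) and dominated convergence, the same operator bound holds for the kernel $\beta(\lambda)\chi_1\varphi_\lambda$, where $\chi_1$ is the bi-$K$-invariant extension of $|W|^{-1}\sum_w\chi\circ w$.

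The function $\chi_1$ is smooth, equals $1$ at the identity, and belongs to a fixed finite set. For $x$ and $y$ in a small ball, we can thus expand $1/\chi_1(y^{-1}x)$ as an absolutely convergent Fourier series in local coordinates. Each term is a constant times a product of unimodular functions of $x$ and of $y$, and multiplication by these preserves $L^{p'}$ norms. This removes $\chi_1$ and proves \eqref{eq:complexN}.

It remains to evaluate $\cK_p$ for $p\le p_c$. Let $\Omega=\prod T_\alpha^{m_\alpha}\ge1$. From the definitions,
\[
\sa\le\beta(\lambda)^{1/2}\Omega^{1/2},\qquad\sv\le\beta(\lambda)^{-1/2}\Omega^{-1/2}(T_1\cdots T_r)^{-1}.
\]
We have $\omega\lesssim\Omega^{-1}$ on the set $\|H\|_R\le1$, so \eqref{eq:clerc} gives $(T_1\cdots T_r)^{-1}\lesssim\Omega^{-s}$. Thus
\[
\sa\sv^\theta\lesssim\beta(\lambda)^{(1-\theta)/2}\,\Omega^{(1-\theta)/2-\theta s}.
\]
The exponent of $\Omega$ is nonpositive for $p\le p_c$. The \emph{trivial box}, with all $T_i=1$, gives $\sa\sv^\theta=\beta(\lambda)^{(1-\theta)/2}$. Hence $\cK_p(\lambda)\asymp\beta(\lambda)^{\frac12-\frac1p}$.

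\subsection{Sharpness}\label{sec:sharp}
Here $G$ is again arbitrary. The lower bounds in Theorems \ref{thm:real} and \ref{thm:complex} follow from Lemma \ref{lem:local}(2) and the next proposition. For $p\le p_c$ we use the trivial box, and otherwise we use a box that nearly attains $\cK_p(\lambda)$.

\begin{proposition}\label{prop:knapp}
Suppose that $R$ is trivial or that $\Delta$ is simply laced. For each small $\epsilon$ there is an $f\ne0$, supported in a ball of radius $O(\epsilon)$, such that
\[
\beta(\lambda)\sigma_\nu(f)\gtrsim_\epsilon\sa(\lambda,R)\,\sv(\lambda,R)^{2/p}\,\|f\|^2_{p'}\qquad(\|\nu-\lambda\|\le1).
\]
\end{proposition}

\begin{proof}
By $W$-invariance we may take $\lambda$ dominant. Write $\lambda=\sum\ell_j\varpi_j$ in the basis dual to the simple roots, numbered so that $\ell_1\ge\dots\ge\ell_r\ge0$. For a root $\alpha$, let $j(\alpha)$ be the least $j$ with $\ip\alpha{\varpi_j}\ne0$, so that $\lambda_\alpha\asymp\ell_{j(\alpha)}$. For $T\ge1$, define Levi subsystems
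\[
\Phi_T=\{\alpha:\ell_{j(\alpha)}\le T\},\qquad\Psi_T=\{\alpha:T_\alpha>T\}.
\]

Let $\be_i$ be the Gram--Schmidt basis of the $\alpha_i$. Write $Y\in\fp$ as $\sum y_i\be_i+\sum Y_\alpha$ with $Y_\alpha\in\fp_\alpha$. For $Z=\sum Z_\alpha$ with $Z_\alpha\in\fk_\alpha$, put
\[
k(Z)=\exp Z^{(r)}\cdots\exp Z^{(1)},\qquad Z^{(j)}=\sum_{j(\alpha)=j}Z_\alpha.
\]
Then $Z\mapsto Mk(Z)$ is a chart near the base point of $M\backslash K$. We give each linear coordinate a \emph{weight} at each scale $T$, and define its \emph{size} to be $\exp(-\int_1^\infty\text{weight}\;dT/T)$:
\[
\begin{array}{c|c|c}
\text{coordinate}&\text{weight at scale }T&\text{size, up to constants}\\\hline
y_i&1_{T_i>T}&T_i^{-1}\\
Y_\alpha&\frac121_{\alpha\in\Psi_T}+\frac121_{\alpha\notin\Phi_T\cap\Psi_T^\perp}&(T_\alpha(\lambda_\alpha+T^*_\alpha))^{-1/2}\\
Z_\alpha&\frac121_{\alpha\notin\Phi_T\cup\Psi_T}&(1+\lambda_\alpha/T_\alpha)^{-1/2}
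\end{array}
\]
Restrict each coordinate to be at most $\epsilon$ times its size in absolute value. The points $e^YK$ then fill a set $F\subset S$ of measure $\asymp_\epsilon\sv$. The cosets $Mk(Z)$ fill a set $\mathcal C\subset K$ of measure $\asymp_\epsilon\sa/\beta(\lambda)$. We claim that
\begin{equation}\label{eq:phase}
\ip\lambda{A(kx)-A(x)}=O(\epsilon)\qquad(k\in\mathcal C,\ x\in F).
\end{equation}
Granting this, take $f(x)=1_F(x)e^{i\ip\lambda{A(x)}}$. For $k\in\mathcal C$, the inner integral in \eqref{eq:sigma} is $(1+O(\epsilon))|F|$. Hence $\beta(\lambda)\sigma_\nu(f)\gtrsim_\epsilon\sa|F|^2$. Since $\|f\|_{p'}^2=|F|^{2-\theta}$, the proposition follows.

To prove \eqref{eq:phase}, put $b_j(g)=\ip{\varpi_j}{A(g)}$ and $\phi_j(Z,Y)=b_j(k(Z)e^Y)-b_j(e^Y)$. We must show that $\ell_j\phi_j=O(\epsilon)$. This is clear if $\ell_j\le1$. Otherwise, as $\phi_j$ is analytic near $0$, it suffices to show that every monomial in its Taylor series has weight at least $1$ at each scale $T\in[1,\ell_j)$. Indeed, a monomial of degree $l$ is then at most $\epsilon^l/\ell_j$.

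Let $L_j$ be the identity component of the centralizer of $\varpi_j$. We use two standard properties:
\[
b_j(lg)=b_j(l)+b_j(g)\quad(l\in L_j),\qquad b_j(e^U)=\ip{\varpi_j}U+O(\|U\|^2)\quad(U\in\fg).
\]
The first shows that $\phi_j$ does not depend on $Z^{(i)}$ for $i>j$, so we set these variables to zero. Fix $T<\ell_j$. The remaining $Z_\alpha$ have $\alpha\notin\Phi_T$. All weights lie in $\{0,\frac12,1\}$. It is therefore enough to check that $\phi_j$, and its first derivatives in the variables of weight $\frac12$, vanish on the locus where all variables of positive weight are zero.

Let $\fh$ be the subalgebra generated by the $\fg_\alpha$ with $\alpha\in\Psi_T$. On the locus, $k=k(Z)$ lies in the group generated by $\exp(\fh\cap\fk)$, and
\[
Y\in(\fa\cap\Psi_T^\perp)+\sum_{\gamma\in\Phi_T\cap\Psi_T^\perp}\fp_\gamma.
\]
Such a $Y$ commutes with $\varpi_j$, because $\Phi_T\perp\varpi_j$. It also commutes with $\fh$. Indeed, either $R$ is trivial and $\fh=0$, or $\Delta$ is simply laced and a sum of two orthogonal roots is never a root. Consequently
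\[
b_j(ke^Yg)-b_j(e^Yg)=b_j(kg)-b_j(g)\qquad(g\in G).
\]
Taking $g=e$ gives $\phi_j=0$ on the locus.

Next let $U=\Ad(k)^{-1}\varpi_j-\varpi_j$, which lies in $\fh$. By the last display and the formula for the differential of $\exp$, the derivative of $\phi_j$ in a direction $Y'\in\fp$ is
\[
\Big\langle U,\frac{1-e^{-\ad Y}}{\ad Y}Y'\Big\rangle=\ip U{Y'}.
\]
This vanishes for $Y'\in\fp_\gamma$ with $\gamma\notin\Psi_T$, which covers all the $Y$-variables of weight $\frac12$.

Finally, for $Z'\in\fk$ we have
\[
b_j(e^{\tau Z'}ke^Y)=b_j(e^{\tau Z'}e^Y)=b_j(e^Y)+b_j\big(e^{\tau\Ad(e^{-Y})Z'}\big).
\]
The derivative at $\tau=0$ is $\ip{\varpi_j}{\Ad(e^{-Y})Z'}=\ip{\varpi_j}{Z'}=0$. So all the $Z$-derivatives vanish as well, and \eqref{eq:phase} follows.
\end{proof}

Adding up the weights in the table gives, for any $G$, any dominant $\lambda$ and any box,
\begin{equation}\label{eq:layers}
\log(\sa\sv^\theta)=\int_1^\infty\Big(2|\Delta\setminus\Phi_T|-\theta n+\theta\,v(\Phi_T,\Psi_T)-a(\Phi_T,\Psi_T)\Big)\frac{dT}T+O(1).
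\end{equation}
Every decreasing family $\Psi_T$ of Levi subsystems that is eventually empty arises from a box, up to the values at its jumps. When $\Phi_T=\Delta$, the integrand is at most $0$, with equality for $\Psi_T=\emptyset$.

For $\mathrm{SL}(3,\mathbb C)$, the integrand takes the following values as $\Psi_T$ has rank $0$, $1$, $2$. If $\Phi_T=\emptyset$, they are $3-3\theta$, $4-5\theta$ and $6-8\theta$. If $\Phi_T$ has rank one, they are $2-2\theta$, at most $3-5\theta$, and $4-8\theta$. The choice $\Psi_T=\Delta$ is optimal for $\theta\le\frac35$ in the first case and for $\theta\le\frac13$ in the second. Otherwise $\Psi_T=\emptyset$ is optimal. These choices decrease with $T$, and they give \eqref{eq:sl3}.

\section{Fourier restriction}

We prove Theorem \ref{thm:restriction}. Define $\sigma_\nu$ and $N_\cY$ on the Euclidean space $\fp$, using the kernel $J_\nu(x-y)$. Sections \ref{sec:real}--\ref{sec:sharp} apply after the following substitutions: $A(kx)$ becomes the projection of $\Ad(k)x$ to $\fa$, $\rho$ becomes $0$, $\sinh\alpha$ becomes $\alpha$, and $d\mathfrak m$ becomes $c\,\omega(\nu)\,d\nu$.

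Three points need comment. In Section \ref{sec:real}, the polynomial factor of $\psi$ extends to a $K$-invariant polynomial on $\fp$ by Chevalley's theorem, so the kernel of $\Pi$ has the same size and support as before. In Section \ref{sec:complex}, the identity $J_\lambda=c\,\cA_\lambda/\pi$ is Harish-Chandra's integral formula \cite[Chapter II, Theorem 5.35]{Hel84}. In Proposition \ref{prop:knapp}, the phase is $\phi_j=\ip{\Ad(k(Z))^{-1}\varpi_j-\varpi_j}Y$. On the locus considered there it vanishes, its $Y$-derivatives are $\ip U{Y'}$, and its $Z$-derivatives are of the form $\ip{\varpi_j}{[Z',Y]}=0$.

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
Let $\mathcal B_t\subset\fp$ be the ball of radius $t\ge1$, and let $d=2|\Delta\setminus\Phi|$, so that $\beta(t\Lambda)\asymp t^d$. By duality and scaling,
\[
\|\cE_\Lambda\|^2_{L^2\to\cY(\mathcal B_t)}\asymp t^{\theta n-d}N_\cY(t\Lambda).
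\]
The global estimate holds exactly when the right side is bounded in $t$.

If $\Lambda$ is regular, then $d=n-r$. By \eqref{eq:realN}, for $\cY=L^{p_c,2}$ the right side is $O(t^{\theta n-d(1+\theta)/2})$. This exponent is $0$, which proves (1).

For general $\Lambda$, which we may take dominant, apply \eqref{eq:layers} to $\lambda=t\Lambda$. We have $\Phi_T=\Phi$ for $1\le T\le t/C$, and $\Phi_T=\Delta$ for $T\ge Ct$. It is therefore optimal, up to a constant factor, to use a single $\Psi$ for all $T<t$ and the empty set afterwards. This gives
\[
t^{\theta n-d}\cK_p(t\Lambda)\asymp t^{\max_\Psi(\theta v(\Phi,\Psi)-a(\Phi,\Psi))}.
\]
The choice $\Psi=\Delta$ contributes the exponent $0$. For proper $\Psi$ we have $a(\Phi,\Psi)>0$, because an irreducible root system is not the union of two proper Levi subsystems. So the right side is bounded if and only if $p\ge p(\Lambda)$. Part (2) now follows from \eqref{eq:complexN}, and part (3) from Proposition \ref{prop:knapp}.
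\end{proof}

\end{document}
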